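\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Correlations of every order for two dimensional coalescing random walks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ be the probability that $N$ independent simple random walks on $\Z^2$, started from $x_1,\ldots,x_N$, have not met by time $t$. Let $\rho_N$ be the probability that these sites are occupied at time $t$ by coalescing random walks started from the full lattice. For fixed $N$ and fixed sites, both $\p$ and $\rho_N/\rho_1^N$ are known to behave like $c_0(x)(\log t)^{-\binom N2}$, with an unidentified constant. This paper finds their joint dependence on $N$, the sites and $t$. Uniformly in the sites and in $t$, both quantities equal
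\[
\exp\Big(-\sum_{i=1}^N\int_0^{\log t}\cE\Big(\frac{n_i(\tau)}{\tau}\Big)\,d\tau+O(N^{2-1/25})\Big),
\]
where $n_i(\tau)$ counts the other sites within distance $e^{\tau/2}$ of $x_i$, and $\cE$ is the Gross--Pitaevskii ground state energy of a planar Bose gas in a harmonic trap.

For widely separated sites we prove the sharp product formula conjectured by Lukins, Tribe and Zaboronski. We show that it breaks down when $\log|x_i-x_j|$ is of order $N$. For densely packed sites we find the leading order of the exponent whenever $N\to\infty$ and $t\gg\sqrt N$. It is $\frac43N^{3/2}\sqrt{\log(t/\sqrt N)}$ as long as $\log t\ll N$, and the classical law with exponent $\binom N2\log\log t$ emerges only at much later times.
\end{abstract}

\section{Introduction}
\subsection{Statement of the main results.}
Put one particle on each site of $\Z^2$. Let the particles perform rate one simple random walks, independently except that two particles merge as soon as they share a site. For distinct sites $x=(x_1,\ldots,x_N)$, let $\rho_N(x;t)$ be the probability that all of them carry a particle at time $t$. We study the normalised correlation function and the non-collision probability,
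\[
\rr(x;t)=\frac{\rho_N(x;t)}{\rho_1^N(t)},\qquad
\p(x;t)=\PR[\mbox{independent walks from $x_1,\ldots,x_N$ do not meet by time $t$}].
\]
The density is known \cite{BG}; with the error term from \cite{LTZ} it is
\begin{equation}\label{density}
\rho_1(t)=\frac{\log t}{\pi t}\big(1+O(\log^{-1/2}t)\big).
\end{equation}
Cox, Merle and Perkins \cite{CMP} (for $\p$) and Lukins, Tribe and Zaboronski \cite{LTZ} (for $\rr$) proved that, for fixed $N$ and $x$,
\begin{equation}\label{old}
\rr(x;t)\sim\p(x;t)\sim c_0(x)(\log t)^{-\binom N2}\qquad\mbox{as $t\to\infty$}.
\end{equation}

This leaves two questions. The first is the dependence on $x$. It is posed in \cite{LTZ}, with the conjecture that $c_0(x)\approx\prod_{i<j}\log|x_{ij}|^2$ when $1\ll|x_{ij}|\ll\sqrt t$, where $x_{ij}=x_i-x_j$. The second is the dependence on $N$. By (\ref{density}), a region of diffusive size holds about $\log t$ particles, so correlations of order $N\asymp\log t$ are needed to describe it as a whole.

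The answers involve one function of one variable. For $g\ge0$ let
\begin{equation}\label{GPf}
\cE(g)=\inf\Big\{\int_{\R^2}\Big(\tfrac14|\nabla\phi|^2+\big(\tfrac14|y|^2-\tfrac12\big)\phi^2+\pi g\phi^4\Big)dy:\ \int_{\R^2}\phi^2\,dy=1\Big\}.
\end{equation}
It is increasing and concave, with $\cE(g)\sim g/2$ as $g\to0$ and $\cE(g)\sim\frac23\sqrt g$ as $g\to\infty$. Define
\[
n_i(\tau)=\#\{j\ne i:|x_{ij}|^2\le e^\tau\},\qquad
\cI(x;t)=\sum_{i=1}^N\int_0^{\log t}\cE\Big(\frac{n_i(\tau)}\tau\Big)d\tau .
\]
The main result has no restriction on the number of sites, their positions or the time.

\begin{Theorem}\label{T1}
There is an absolute constant $C$ such that, for all $N\ge2$, all distinct $x_1,\ldots,x_N\in\Z^2$ and all $t\ge2$,
\[
|\log\p(x;t)+\cI(x;t)|+|\log\rr(x;t)+\cI(x;t)|\le CN^{2-1/25}.
\]
\end{Theorem}

Replacing $\cE(g)$ by $g/2$ turns $e^{-\cI}$ into a product over pairs. For widely separated sites this product is asymptotically exact, which proves the conjecture of \cite{LTZ}.

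\begin{Theorem}\label{T2}
Let $\lambda=\min\{\log t,\ \min_{i<j}\log|x_{ij}|^2\}$. There is an absolute constant $C$ such that, if $\lambda\ge CN^{20}$, then both $\p(x;t)$ and $\rr(x;t)$ equal
\[
\big(1+O(N^2\lambda^{-1/4})\big)\prod_{i<j}\min\Big\{1,\frac{\log|x_{ij}|^2}{\log t}\Big\},
\]
with an absolute implied constant.
\end{Theorem}

For densely packed sites we can also reach times that are only polynomial in $N$. Put $\Phi(a)=\int_0^a\cE(1/u)\,du$.

\begin{Theorem}\label{T3}
Fix $A$, and suppose that $|x_i|\le A\sqrt N$ for all $i$. If $N\to\infty$ and $\ell:=\log(t/\sqrt N)\to\infty$, at any relative rate, then
\[
-\log\p(x;t)\sim-\log\rr(x;t)\sim N^2\,\Phi(\ell/N).
\]
The right hand side is asymptotic to $\frac43N^{3/2}\sqrt\ell$ if $\ell/N\to0$, and to $\frac12N^2\log(\ell/N)$ if $\ell/N\to\infty$.
\end{Theorem}

Letting $t\to\infty$ in Theorems \ref{T1} and \ref{T2} describes the constant in (\ref{old}). The limit $\kappa=\lim_{a\to\infty}ae^{-2\Phi(a)}$ exists in $(0,\infty)$.

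\begin{Corollary}\label{C4}
\begin{itemize}
\item[(a)] For fixed $N$, $c_0(x)\sim\prod_{i<j}\log|x_{ij}|^2$ as $\min_{i<j}|x_{ij}|\to\infty$.
\item[(b)] Uniformly in $N$ and $x$, $c_0(x)=e^{O(N^2)}\prod_{i<j}(N+\log|x_{ij}|^2)$.
\item[(c)] If $N\to\infty$ and $N^{-1}\log|x_{ij}|^2\to b\in[0,\infty)$ uniformly over the pairs, then
\[
c_0(x)^{1/\binom N2}\sim\kappa e^{2\Phi(b)}N .
\]
The coefficient $\kappa e^{2\Phi(b)}$ is strictly larger than the value $b$ given by the product formula.
\end{itemize}
\end{Corollary}

\noindent\textbf{Remark.} For annihilating walks started from a Bernoulli$(\frac12)$ configuration, the thinning relation (see \cite{LTZ}) multiplies $\rho_N$ by $2^{-N}$. The ratio $\rr$ is unchanged, so all these statements hold for that system too.

\head{Paper organisation.} Section \ref{sdisc} relates the results to earlier work, and Section \ref{ssketch} explains the method. The proofs are in Section \ref{sdet}.

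\subsection{Discussion and related results.}\label{sdisc}
In one dimension the Karlin--McGregor formula gives the non-collision probability for every $N$ and $x$, and its large time behaviour is governed by the Vandermonde determinant \cite{Gr}. No such formula is available in the plane. Theorem \ref{T1} is an asymptotic substitute.

The exponent in (\ref{old}) was predicted by a renormalisation group calculation \cite{MRZ}, and is usually read as saying that pairs collide independently. Our results locate the limit of that picture. Once a group has more members than the logarithm of the current time, the cheapest way for it to avoid collisions is to expand faster than diffusively. The cost per unit of $\log t$ then grows like $N^{3/2}$ instead of $N^2$.

The closest rigorous results on $\p$ and $\rr$, apart from (\ref{old}), are the following. Cox and Griffeath \cite{CG} treated a fixed number of walks whose initial distances are a common power of $t$. Upper bounds with explicit dependence on $x$, for fixed $N$, are in \cite{CMP,CP}. Gaudilli\`ere \cite{Ga} proved a lower bound that is explicit in $N$, with an exponent of order $N^4$. Yu \cite{Yu} proved analogues of (\ref{old}) for heavy tailed walks. There is a parallel literature in which collisions are rewarded rather than forbidden. There, asymptotic independence of the pairs is proved for a fixed number of walks in \cite{LZ}, and growing numbers of walks are studied in \cite{CZ,Liu}. I know of no earlier result that determines the exponent of $\p$ or $\rr$ for growing $N$.

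The functional (\ref{GPf}) gives the ground state energy of a trapped dilute Bose gas. In two dimensions this was proved by Lieb, Seiringer and Yngvason \cite{LSY2}, building on \cite{LY}. Trapped repelling Brownian motions are related to such energies in \cite{ABK}. In our problem there is no trap. It appears after a change to self-similar variables, a device known in physics as the state--operator correspondence \cite{NS}. The power $N^{3/2}$ is familiar in that setting from large charge expansions \cite{KP}.

We borrow three ideas from \cite{LY,LSY1,LSY2}: division by the Gross--Pitaevskii minimiser, Neumann boxes, and superadditivity in the particle number. We do not use their energy asymptotics, since we need lattice estimates with rates and a time dependent coupling. The lower bound on $\p$ uses no many-body trial function.

Some things are left open. The exponents $1/25$, $1/4$ and $20$ are not optimal, and Theorem \ref{T1} gives only a one-sided bound when $\cI$ is smaller than its error term. We do not compute $c_0(x)$ exactly at bounded separations. Nor do we treat the window $t\asymp\sqrt N$ in Theorem \ref{T3}, where the walks are not dilute and the answer should depend on the lattice.

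\subsection{Sketch of the main arguments.}\label{ssketch}
Write $\tau=\log s$ for logarithmic time, and divide positions by $\sqrt s$. A walk then becomes an Ornstein--Uhlenbeck process. Holding its law at a density $\phi^2$ costs relative entropy at the rate given by the quadratic part of (\ref{GPf}). Two walks with this law collide at rate about $(2\pi/\tau)\int\phi^4$. A group of $n$ walks can therefore avoid collisions at a cost of $n\cE(n/\tau)$ per unit of $\tau$. The walks that matter to the $i$th one at time $e^\tau$ are those that started within distance $e^{\tau/2}$ of it. This gives $\cI$.

\head{Upper bound for $\p$.} A weighted $\ell^2$ norm of the killed density, as in Davies' method \cite{Da}, decays at least as fast as the ground state energy of trapped hard-core particles. We bound this energy by cutting space into boxes that hold few particles. In one box, a Cauchy--Schwarz inequality against the Green function gives the sharp constant.

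\head{Lower bound for $\p$.} We tilt the walks independently towards the optimal densities and condition on their positions along a fine time grid. Between consecutive grid times no three walks are close, so the possible collisions involve disjoint pairs and are independent. Jensen's inequality over the grid positions then gives the cost described above. This needs $\tau$ to be large, so the walks are first pulled apart along deterministic routes.

\head{Very large times, and the passage to $\rr$.} When $\log t$ exceeds a power of $N$, two terms of inclusion--exclusion suffice on each window of logarithmic time. The comparison of $\rr$ with $\p$ is a uniform version of the first moment argument in \cite{LTZ}.

\section{Details.}\label{sdet}
Section \ref{sGP} collects facts about (\ref{GPf}). Sections \ref{sup}--\ref{slate} prove Theorems \ref{T1} and \ref{T2} for $\p$, and Corollary \ref{C4}. Section \ref{sdense} proves Theorem \ref{T3} for $\p$. Section \ref{scor} transfers all three theorems to $\rr$.

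\head{Notation.} The constants $C,c>0$ are absolute unless stated otherwise, and may change from line to line. The walks are $X^i$, with transition probabilities $p_s$. On $(\Z^2)^n$ we write $\Delta$ for the generator of $n$ independent walks, $\|\cdot\|$ for the $\ell^2$ norm, and
\[
\cD(f)=-\langle f,\Delta f\rangle=\tfrac18\sum_y\sum_{y'\sim y}(f(y')-f(y))^2 .
\]
The Euclidean Laplacian is $\nabla^2$. Brownian motions have generator $\frac14\nabla^2$, so the difference of two of them is standard. Relative entropy is $H(\cdot|\cdot)$.

We use the following standard estimates for a walk started at the origin, with $s\ge1$ (see \cite{LL}):
\begin{gather}
p_s(z)=\frac{e^{-|z|^2/s}}{\pi s}+O(s^{-3/2}),\qquad p_s(z)\le\frac Cs e^{-|z|^2/s}\quad\mbox{for }|z|\le s^{0.6},\label{lclt}\\
\PR\Big[\sup_{u\le s}|X_u|\ge R\Big]\le Ce^{-c\min\{R^2/s,\,R\}}.\label{tail}
\end{gather}
We also use the strong approximation of \cite{KMT}. For $T\ge2$ and $r\ge C\log T$, a walk and a Brownian motion with the same starting point can be coupled so that
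\begin{equation}\label{KMT}
\PR\Big[\sup_{u\le T}|X_u-B_u|\ge r/3\Big]\le Ce^{-cr}.
\end{equation}

\subsection{The Gross--Pitaevskii minimiser}\label{sGP}
The infimum (\ref{GPf}) is attained at a unique positive function $\phi_g$. It is smooth, tends to zero at infinity, and solves
\begin{equation}\label{GPe}
-\tfrac14\nabla^2\phi_g+\big(\tfrac14|y|^2-\tfrac12+2\pi g\phi_g^2\big)\phi_g=\mu\phi_g,\qquad\mu=\cE(g)+\pi g\int\phi_g^4 ;
\end{equation}
see \cite{LSY1,LSY2}. The quadratic part of (\ref{GPf}) is nonnegative, vanishes at $\phi_0=\pi^{-1/2}e^{-|y|^2/2}$, and has a spectral gap.

\begin{Lemma}\label{LGP}
\begin{itemize}
\item[(a)] $\cE$ is increasing and concave, $\cE(0)=0$, and $g/2-Cg^2\le\cE(g)<g/2$ for $g>0$. Also $\cE(g)\le C\sqrt g$, and $\cE(g)\sim\frac23\sqrt g$ as $g\to\infty$.
\item[(b)] $\pi g\int\phi_g^4\le\cE(g)$, $\ 0\le\mu\le g$, and $\int|y|^2\phi_g^2\le C(1+g)$.
\item[(c)] $\phi_g\le C$, $\ \phi_g(y)\le C3^ge^{-|y|^2/4}$, and $|\nabla^k\phi_g|\le C(1+\sqrt g+|y|)^k\phi_g$ for $k\le3$.
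\end{itemize}
\end{Lemma}

Let $Y$ be the Ornstein--Uhlenbeck process with generator $\mathcal L=\frac14\nabla^2-\frac12y\cdot\nabla$, semigroup $\cK_u$ and kernel $k_u$. It is reversible for $\phi_0^2$. If $B$ is a Brownian motion from $0$, then $e^{-\tau/2}B_{e^\tau}$ is a stationary version of $Y$.

Put $f_g=\phi_g/\phi_0$ and $W=2\pi g\phi_g^2-\mu$. Equation (\ref{GPe}) says that $\mathcal Lf_g=Wf_g$, so
\begin{equation}\label{FK}
f_g(y)=\E_y\Big[e^{-\int_0^uW(Y_v)dv}f_g(Y_u)\Big].
\end{equation}
Weighting the law of $Y$ by $e^{-\int_0^uW}f_g(Y_u)/f_g(Y_0)$ therefore defines a Markov process, which we call the \emph{$g$-process}. Its stationary density is $\phi_g^2$. In stationarity, its entropy per unit time relative to $Y$ is
\begin{equation}\label{entrate}
-\int W\phi_g^2=\cE(g)-\pi g\int\phi_g^4 .
\end{equation}
By the lemma, $|W|\le Cg$.

\head{Proof of Lemma \ref{LGP}.} (a) The function $\cE$ is an infimum of increasing affine functions. Testing with $\phi_0$, which does not solve (\ref{GPe}) for $g>0$, gives $\cE(g)<g/2$. For the lower bound, insert $\phi^4\ge2\phi_0^2\phi^2-\phi_0^4$. By second order perturbation theory, the bounded potential $2\pi g\phi_0^2$ raises the lowest eigenvalue to at least $g-Cg^2$, while $\pi g\int\phi_0^4=g/2$.

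For large $g$ write $\phi^2(y)=g^{-1/2}\varrho(g^{-1/4}y)$. The functional becomes
\[
\sqrt g\int\big(\tfrac14|z|^2\varrho+\pi\varrho^2\big)+\frac1{4\sqrt g}\int|\nabla\sqrt\varrho|^2-\frac12 .
\]
The first integral has minimum $\frac23$, at $\varrho=(1-|z|^2/4)_+/2\pi$. Smooth approximations of this density give the remaining claims.

(b) This follows from (a) and the nonnegativity of the quadratic part.

(c) Since $W\ge-g$, (\ref{FK}) gives $f_g\le e^{gu}\cK_uf_g$. By the Cauchy--Schwarz inequality, $(\cK_uf_g)^2(y)\le k_{2u}(y,y)/\phi_0^2(y)$. For $u=\log3$ the right side is $\frac98e^{|y|^2/2}$, which proves the Gaussian bound. This also bounds $\phi_g$ for $g\le1$. For $g\ge1$, (\ref{GPe}) at a maximum point gives $2\pi g\phi_g^2\le\mu+\frac12$.

Finally, on the ball about $y$ of radius $r=(1+\sqrt g+|y|)^{-1}$ we have $|\nabla^2\phi_g|\le Cr^{-2}\phi_g$. Harnack's inequality and the interior gradient estimate give the case $k=1$. Schauder estimates for (\ref{GPe}) on the same balls then give $k=2,3$. \qed

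\subsection{Upper bound for the non-collision probability}\label{sup}
Consider $n$ walks that are killed at their first collision and, optionally, on leaving a finite set that grows with time. Let $\psi_s(y)$ be the probability that they are alive and at $y$ at time $s$. Given weights $\varphi_s:\Z^2\to\R$, put $f_s(y)=\psi_s(y)\prod_ie^{\varphi_s(y_i)}$.

We have $\partial_s\psi_s=\Delta\psi_s$ on the support of $\psi_s$. Differentiate $\|f_s\|^2$ and symmetrise over edges. Each edge carries a factor $\cosh$ of the increment of $\varphi_s$. Applying $2f(y)f(y')\le f(y)^2+f(y')^2$ to the part $\cosh-1$ gives
\begin{equation}\label{davies}
\frac12\frac d{ds}\|f_s\|^2\le-\cD(f_s)-\sum_yf_s(y)^2\sum_iV_s(y_i),
\end{equation}
where
\[
V_s(z)=-\partial_s\varphi_s(z)-\tfrac14\sum_{z'\sim z}\big(\cosh(\varphi_s(z')-\varphi_s(z))-1\big).
\]
This is justified if the allowed set is finite or if $\varphi_s$ is Lipschitz. The survival probability is at most $\|f_s\|\,\|e^{-\varphi_s}\|^n$.

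The next lemma replaces the collision constraint by a one-particle potential. Its proof is at the end of this subsection.

\begin{Lemma}\label{Lbox}
Tile $\Z^2$ by squares $S$ of side $b\ge2$, and let $S(z)$ be the square containing $z$. Let $K\ge2$ be an integer, and let $\nu_S\in[0,K/4]$ vanish for all but finitely many $S$. Let $\phi>0$ be a function on $\Z^2$ such that $\log\phi$ oscillates by at most $\theta$ on each $S$ with $\nu_S>0$. Put
\[
\Gamma=e^{2K\theta}\,b^2\big(\pi^{-1}\log b^2+C_1+K^2\big),
\]
where $C_1$ is a suitable absolute constant. If $f$ on $(\Z^2)^n$ is finitely supported and vanishes whenever two coordinates agree, then
\[
\cD(f)\ge\sum_yf(y)^2\Big[\sum_{i=1}^n\Big(-\frac{\Delta\phi}{\phi}(y_i)+\frac{2\nu_{S(y_i)}-1}\Gamma\Big)-\frac1\Gamma\sum_S\nu_S^2\Big].
\]
When $\phi\equiv1$ this extends by continuity to $f\in\ell^2$.
\end{Lemma}

In the rest of this subsection and in the next, $N$ is large and $0\le\log t\le N^{21}$. We prove that
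\begin{equation}\label{upper}
\log\p(x;t)\le-\cI(x;t)+CN^{39/20}.
\end{equation}

\head{Step 1: one group of walks.} Let $N^{9/10}\le\log u_0\le\log u_1\le N^{21}$, and start $n\le N$ walks within distance $\sqrt{u_0}$ of the origin. We claim that the probability that they do not collide by time $u_1$, and stay in $\{|z|\le N^3\sqrt u\}$ for $u\in[u_0,u_1]$, is at most
\begin{equation}\label{group}
\exp\Big(Cn-n\int_{\log u_0}^{\log u_1}\Big[\cE\Big(\frac n\tau\Big)-\frac{CN^{9/10}}\tau\Big]d\tau\Big).
\end{equation}

Take $\varphi_u(z)=|z|^2/2u$. By (\ref{lclt}), $\|f_{u_0}\|^2\le(C/u_0)^n$ and $\|e^{-\varphi_{u_1}}\|^2\le Cu_1$. So it is enough to show, for $u=e^\tau$ and $g=n/\tau$, that
\begin{equation}\label{energy}
\cD(f_u)+\sum_yf_u(y)^2\sum_iV_u(y_i)\ge\frac nu\Big(\frac12+\cE(g)-\frac{CN^{9/10}}\tau\Big)\|f_u\|^2 .
\end{equation}

Note that $g\le N^{1/10}$. Let $\phi(z)=\phi_g(z/\sqrt u)$. For $|z|\le N^3\sqrt u$, Taylor expansion with Lemma \ref{LGP}(c) and (\ref{GPe}) gives
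\begin{equation}\label{onebody}
V_u(z)-\frac{\Delta\phi}\phi(z)=\frac1u\Big(\frac12+\mu-2\pi g\phi(z)^2\Big)+O(N^Cu^{-3/2}).
\end{equation}
The error is negligible, because $u\ge\exp(N^{9/10})$.

Apply Lemma \ref{Lbox} with $b=\lfloor(uN^{-9/10})^{1/2}\rfloor$. Put $\nu_S=nb^2u^{-1}\min_S\phi^2$ if $S$ meets $\{|z|\le N^{1/10}\sqrt u\}$, and $\nu_S=0$ otherwise. By Lemma \ref{LGP}(c) we may take $K=\lceil CN^{1/10}\rceil$ and $\theta=CN^{-7/20}$. Hence $\Gamma=(1+O(N^{-1/10}))\,b^2\tau/\pi$, and
\[
\frac{2\nu_{S(z)}-1}\Gamma\ge\frac1u\Big(2\pi g\phi(z)^2-\frac{CN^{9/10}}\tau\Big),\qquad
\frac1\Gamma\sum_S\nu_S^2\le\frac nu\Big(\pi g\int\phi_g^4+\frac{CN^{9/10}}\tau\Big).
\]
The first inequality also holds where $\nu_{S(z)}=0$, since there $g\phi^2\le\exp(-cN^{1/5})$. Combining these with (\ref{onebody}) and $\mu-\pi g\int\phi_g^4=\cE(g)$ proves (\ref{energy}).

\head{Step 2: arbitrary starting points.} Put
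\[
\eta=N^{-1/10},\qquad\tau_k=N^{9/10}(1+\eta)^k,\qquad s_k=e^{\tau_k}\qquad(k\ge0).
\]
We call $[\tau_k,\tau_{k+1}]$ a \emph{block}. There are $O(N^{1/10}\log N)$ blocks below $\log t$. By Lemma \ref{LGP}(a), each contributes $O(\eta N^2)$ to $\cI$, and the interval $[0,\tau_0]$ contributes $O(N^{39/20})$. In particular $\cI\le CN^2\log N$.

The functions $n_i$ are increasing, and $\cE(ag)\le a\cE(g)$ for $a\ge1$. Comparing each block with its neighbours gives, for $j=0$ and $j=2$,
\begin{equation}\label{riemann}
\sum_i\sum_{k\ge0:\,\tau_k<\log t}(\tau_{k+1}-\tau_k)\,\cE\Big(\frac{n_i(\tau_{k+j})}{\tau_k}\Big)=\cI(x;t)+O(N^{39/20}).
\end{equation}

Let $\mathcal R$ be the event that $|X^i_s-x_i|\le N^2\sqrt s$ for all $i$ and all $s\in[s_0,t]$. By (\ref{tail}) on dyadic intervals, $\PR[\mathcal R^c]\le e^{-cN^4}$, which is much smaller than $e^{-\cI}$.

Fix $k$ with $s_{k+1}\le t$. Join $i$ and $j$ if $|x_{ij}|^2\le s_k$, and consider the connected components. The component of $i$ has more than $n_i(\tau_k)$ elements, and its starting points have diameter at most $N\sqrt{s_k}$. Condition on the past at time $s_k$, and ignore collisions between different components. On $\mathcal R$, each component satisfies the requirements of Step 1, with the origin at one of its starting points, $u_0=4N^4s_k$ and $u_1=s_{k+1}-s_k$.

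The interval $[\log u_0,\log u_1]$ omits a length $O(\log N)$ of the block. So the conditional probability of surviving the block while respecting $\mathcal R$ is at most
\[
\exp\Big(-\sum_i(\tau_{k+1}-\tau_k)\,\cE\Big(\frac{n_i(\tau_k)}{\tau_{k+1}}\Big)+CN^{11/10}\log N+C\eta N^{19/10}\Big).
\]
Multiplying over the blocks and using (\ref{riemann}) proves (\ref{upper}).

\head{Proof of Lemma \ref{Lbox}.} First consider $m$ particles in one square $S$, with $2\le m\le K$. Suppress jumps out of $S$. Write $\langle\cdot\rangle$ for the uniform average over $S^m$, and $\cD_S$ for the corresponding Dirichlet form.

The one-particle eigenvalues are $\alpha_k=\sin^2(\pi k_1/2b)+\sin^2(\pi k_2/2b)$, for $0\le k_1,k_2<b$. Let $e_k$ be the orthonormal eigenfunctions. The spectral gap is at least $b^{-2}$, and
\[
\Sigma:=\sum_{k\ne0}\alpha_k^{-1}\le b^2(\pi^{-1}\log b^2+C_1).
\]
Define $w(y)=\sum_{i<j}\sum_{k\ne0}\alpha_k^{-1}e_k(y_i)e_k(y_j)$. The terms in this sum are orthogonal eigenfunctions, so
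\[
\cD_S(w)=m(m-1)\Sigma,\qquad-\Delta w=2\sum_{i<j}\big(b^2\mathbf 1_{\{y_i=y_j\}}-1\big).
\]
If $F$ vanishes whenever two coordinates agree, then $\cD_S(F,w)=-m(m-1)\langle F\rangle$. The Cauchy--Schwarz inequality gives $m(m-1)\langle F\rangle^2\le\Sigma\,\cD_S(F)$. Since $\langle F^2\rangle\le\langle F\rangle^2+b^2\cD_S(F)$, we obtain
\begin{equation}\label{few}
\cD_S(F)\ge\frac{m(m-1)}{\Sigma+K^2b^2}\langle F^2\rangle .
\end{equation}

Now write $f=\Pi F$ with $\Pi(y)=\prod_i\phi(y_i)$. Summation by parts gives
\[
\cD(f)=\tfrac18\sum_y\sum_{y'\sim y}\Pi(y)\Pi(y')(F(y')-F(y))^2-\sum_yf(y)^2\sum_i\frac{\Delta\phi}\phi(y_i).
\]
In the first sum discard the jumps between squares. It then splits according to which square each particle occupies.

Suppose that a square with $\nu_S>0$ holds $m$ particles. If $m\le K$, freeze all the other particles and apply (\ref{few}). The weights cost a factor of at most $e^{2K\theta}$. So the jumps of these particles contribute at least $m(m-1)/\Gamma$ times the sum of $f^2$. If $m>K$, apply this to $\lfloor m/K\rfloor$ disjoint groups of $K$ particles, to get the coefficient $m(K-1)/2\Gamma$.

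In both cases the coefficient is at least $((2\nu_S-1)m-\nu_S^2)/\Gamma$. For squares with $\nu_S=0$ this bound is trivial. Summing over the squares proves the lemma. \qed

\subsection{Lower bound for the non-collision probability}\label{slow}
We prove that, for large $N$ and $0\le\log t\le N^{21}$,
\begin{equation}\label{lower}
\log\p(x;t)\ge-\cI(x;t)-CN^{39/20}\log N .
\end{equation}
We need two lemmas, both proved at the end of the subsection. The first moves walks apart.

\begin{Lemma}\label{Ltube}
For each $A$ there are $d_0\ge10$ and $C_A$ with the following property. Let $z_i(u)=w_i+uv_i\in\R^2$ for $i\le N$. Suppose that $|v_i|\le A\sqrt N$, and that $|z_i(u)-z_j(u)|\ge u$ for $i\ne j$ and $d_0\le u\le D$. Start walks within $d_0/10$ of the points $z_i(d_0)$. Then there is a deterministic time at which, with probability at least $\exp(-C_AN^{3/2}\log D)$, they have not collided and lie within $D/10$ of the points $z_i(D)$.
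\end{Lemma}

For the second lemma, let $P$ be the law of $n$ independent Brownian motions, or Brownian bridges, $B^i$, observed on an interval $[t_0,t_m]$. Fix times $t_0<\cdots<t_m$ and put $h_k=t_{k+1}-t_k$. We call $[t_k,t_{k+1}]$ a \emph{window}. The positions at the times $t_k$ form the \emph{skeleton}. Let $Q$ be another law under which the paths are independent, such that $dQ/dP$ is a function of the skeleton.

\begin{Lemma}\label{Lenc}
Let $M$ be large, $n\le M$, $m\le M^{11}$ and $r>0$. Suppose that for all $i$ and $k$:
\begin{itemize}
\item[(i)] the $Q$-densities of $B^i_{t_k}$ and $B^i_{t_{k+1}}$ are at most $M^{-10}/h_k$;
\item[(ii)] $Q[|B^i_{t_{k+1}}-B^i_{t_k}|>M\sqrt{h_k}]\le M^{-20}$;
\item[(iii)] $\lambda_k:=\log(h_k/r^2)\ge\log^2M$.
\end{itemize}
Let $G'$ be a skeleton event with $Q[G']\ge1-M^{-2}$. Let $\mathcal N$ be the event that $G'$ holds, that no two paths come within distance $r$, and that in each window every path stays within $2M\sqrt{h_k}$ of its position at time $t_k$. Then
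\[
-\log P[\mathcal N]\le C+(1+CM^{-2})\Big(H(Q|P)+\sum_k\frac{2\pi}{\lambda_k-C\log M}\int_{t_k}^{t_{k+1}}\sum_{i<j}q_{ij}(s)\,ds\Big),
\]
where $q_{ij}(s)=Q[|B^i_s-B^j_s|\le r]/\pi r^2$.
\end{Lemma}

\head{Step 1: separating the walks.} Let $D=\exp(N^{1/10})$. Choose distinct $y_1,\ldots,y_N\in D\Z^2$ to minimise $\sum_i|y_i-x_i|^2$. (Such matchings are used for collision-free motion planning in \cite{TMK}.) Every point of $D\Z^2$ that is closer to $x_i$ than $y_i$ must be in use, so $|y_i-x_i|\le C\sqrt ND$. Exchanging two targets shows that $x_{ij}\cdot(y_i-y_j)\ge0$. Hence the points $z_i(u)=x_i+(u/D)(y_i-x_i)$ satisfy the hypotheses of Lemma \ref{Ltube}.

We first move the set $\{x_i\}$ onto the set of lattice points nearest to the $z_i(d_0)$, ignoring labels. These two sets have a matching of total $\ell^1$ length at most $CN^{3/2}$. By the triangle inequality we may assume that it fixes their common points. A particle can be transferred to a vacant site along a shortest path, using as many jumps as the path has edges: the particles on the path advance in turn, starting with the one nearest the target.

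So $CN^{3/2}$ successive jumps to vacant sites suffice. In a time interval of length $1/N$, the probability that a prescribed jump occurs and no other does is $1/(4eN)$. After these jumps we apply Lemma \ref{Ltube}. With probability at least $\exp(-CN^{8/5})$ the walks then reach, without collision, points $x_i'$ with $|x_i'-y_i|\le D/10$ after relabelling. It remains to bound $\p(x';t)$ from below.

\head{Step 2: a tilted law.} Keep the blocks of Section \ref{sup}, and add a block $[\tau_{-1},\tau_0]$ with $e^{\tau_{-1}}=D^2N^{-4}$. Let $k_*\ge0$ be the first index with $\tau_{k_*}\ge\log t$.

Couple the walks to Brownian motions $B^i$ from $x_i'$ by (\ref{KMT}), with $r=N^{25}$. Except with probability $e^{-cN^4}$, the coupling succeeds and the Brownian motions stay $D/2$ apart until time $e^{\tau_{-1}}$. This exception is negligible against the right side of (\ref{lower}). So it suffices to keep the $B^i$ more than $r$ apart on $[e^{\tau_{-1}},e^{\tau_{k_*}}]$. Let $P$ be their law on that interval.

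Put $Y^i_\tau=e^{-\tau/2}(B^i_{e^\tau}-x_i')$, and define
\[
g_{i,-1}=N^{1/10},\qquad g_{i,k}=n_i(\tau_{k+2})/\tau_k\le N^{1/10}\quad(k\ge0).
\]
Define a law $\tilde Q$ under which the $Y^i$ are independent, as follows. At time $\tau_{-1}$, $Y^i$ has density $\phi_0^2$, as it does under $P$. In block $k$, draw $Y^i_{\tau_k+1}$ from $\phi^2_{g_{i,k}}$, independently of the past, and join it to $Y^i_{\tau_k}$ by the $P$-bridge. We call this unit interval a \emph{transition}. For the rest of the block, the \emph{stationary part}, run the $g_{i,k}$-process.

Let $M=N^{22}$ and $\delta=cM^{-10}$, with $c$ small. Divide the transitions and the stationary parts into windows whose logarithmic lengths lie in $[\delta/2,\delta]$. Let $Q$ have the same skeleton law as $\tilde Q$, with $P$-bridges inside the windows. Then $H(Q|P)\le H(\tilde Q|P)$.

We check the hypotheses of Lemma \ref{Lenc}, with $G'$ the whole space. Consider a window of logarithmic length $\delta'$ in a stationary part with parameter $g$. The joint density of $Y^i$ at its two ends is at most
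\begin{equation}\label{twotime}
e^{Cg\delta}\,\phi_0^2(y)f_g(y)\,k_{\delta'}(y,y')\,f_g(y').
\end{equation}
By (\ref{FK}), $\cK_uf_g\le e^{Cgu}f_g$. Hence, at every time in the window,
\begin{equation}\label{marginal}
\mbox{the $Q$-density of $Y^i$ is at most }e^{Cg\delta}\phi_0^2\,\cK_uf_g\,\cK_{\delta'-u}f_g\le e^{2Cg\delta}\phi_g^2 .
\end{equation}
The likelihood ratio of (\ref{twotime}) with respect to $\phi_g^2(y)k_{\delta'}(y,y')$ has bounded second moment. Under the latter law the increment of $B^i$ is Gaussian, so the Cauchy--Schwarz inequality gives (ii).

In a transition, $Y^i$ is a linear combination of its two independent end values, plus independent Gaussian noise. One of the two coefficients is bounded below, so the density is bounded by Lemma \ref{LGP}(c). The tail bound in that lemma gives (ii).

Thus the density of $B^i_s$ is at most $C/s$ at all times, which gives (i). A window at logarithmic time $\tau$ has $\log(h/r^2)=\tau-O(\log N)$, and $\tau\ge N^{1/10}$. This gives (iii). The number of windows is at most $M^{11}$.

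\head{Step 3: the cost.} We bound the terms in Lemma \ref{Lenc} on each kind of interval.

\emph{Transitions.} By Lemma \ref{LGP}(b,c) and the Gaussian form of $k_1$, each transition has entropy at most $CN^{11/10}$. Since $q_{ij}\le C/s$, the transition in block $k$ has interaction term at most $CN^2/\tau_k$. All transitions together cost $O(N^{19/10})$.

\emph{Stationary parts.} By (\ref{marginal}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{overlap}
q_{ij}(s)\le\frac{1+O(\eta)}{2s}\Big(\int\phi_{g_{i,k}}^4+\int\phi_{g_{j,k}}^4\Big).
\end{equation}
In block $-1$ we have $\cE(g_{i,-1})\le CN^{1/20}$ and $\int\phi^4_{g_{i,-1}}\le CN^{-1/20}$. By (\ref{entrate}) and (\ref{overlap}), this block costs at most
\[
CN^{21/20}\tau_0+CN^{39/20}\int_{\tau_{-1}}^{\tau_0}\frac{d\tau}\tau=O(N^{39/20}\log N).
\]

Now let $k\ge0$. If $|x_{ij}|^2>e^{\tau_{k+2}}$, then $|x_i'-x_j'|\ge N\sqrt s$ throughout the block. So $q_{ij}(s)\le e^{-N}/s$, by (\ref{marginal}) and Lemma \ref{LGP}(c), and such pairs are negligible. Each $i$ belongs to $n_i(\tau_{k+2})=g_{i,k}\tau_k$ of the remaining pairs. By (\ref{entrate}) and (\ref{overlap}), the cost per unit of $\tau$ is therefore at most $1+O(\eta)$ times
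\[
\sum_i\Big(\cE(g_{i,k})-\pi g_{i,k}\int\phi_{g_{i,k}}^4+\frac{2\pi}{\tau_k}\cdot\frac{g_{i,k}\tau_k}2\int\phi_{g_{i,k}}^4\Big)=\sum_i\cE(g_{i,k}).
\]
Summing over the blocks and using (\ref{riemann}) with $j=2$ proves (\ref{lower}).

\head{Proof of Lemma \ref{Ltube}.} Move the parameter from $u$ to $\min\{2u,D\}$ in $\lceil\sqrt N\rceil$ equal steps, each lasting time $u^2$. During a step each guide $z_i$ moves at constant speed through a distance of at most $Au$. Suppose that a walk starts a step within $u/10$ of its guide. If $d_0$ is large, the invariance principle gives probability at least $c_A>0$ that it stays within $u/3$ of the guide and ends within $u/10$ of it. If every walk does this, there is no collision. Multiply over the $N$ walks, the steps, and the $O(\log D)$ doublings. \qed

\head{Proof of Lemma \ref{Lenc}.} Call two paths \emph{close} in window $k$ if their distance at time $t_k$ is at most $5M\sqrt{h_k}$. Let $G$ be the event that $G'$ holds and that, in every window:
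\begin{itemize}
\item no path is close to two others;
\item at both ends, all pairs are at distance at least $M^{-3}\sqrt{h_k}$;
\item all increments are at most $M\sqrt{h_k}$.
\end{itemize}
By (i), (ii) and independence,
\[
Q[G^c]\le M^{-2}+Cm\big(n^3M^{-16}+n^2M^{-16}+nM^{-20}\big)\le CM^{-2}.
\]

Fix a skeleton in $G$. The pieces of path are then independent bridges. Fix a window and rescale it to have length $1$, so that $r^2=e^{-\lambda}$ with $\lambda=\lambda_k$. Each bridge stays within $2M$ of its starting point, except with probability $e^{-cM^2}$. When all of them do, only close pairs can come within distance $r$. The close pairs are disjoint, so they behave independently.

The difference $Z$ of a close pair is a standard Brownian bridge. Its end points have norms in $[1/L,L]$, where $L=M^3$. Let
\[
\gamma=\frac1{\pi r^2}\int_0^1\PR[|Z_u|\le r]\,du,\qquad\sigma=\inf\{u:|Z_u|\le r\}.
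\]
The density of $Z_u$ is at most $1/(2\pi u(1-u))$. For $u\le L^{-4}$ it is at most $Cu^{-1}e^{-c/(L^2u)}$ on the disc $\{|z|\le r\}$, and similarly near $u=1$. Hence $\gamma\le C\log M$. Also $\PR[1-L^{-4}<\sigma\le1]\le e^{-M}$.

Suppose that $\sigma\le1-L^{-4}$, and let $r^2\le u\le L^{-10}$. Given the past at $\sigma$, $Z_{\sigma+u}$ is Gaussian. Its mean has norm at most $r+2L^5u$, and its variance per coordinate lies in $[u/2,u]$. So its density on the disc is at least
\[
\frac1{2\pi u}\Big(1-\frac{8r^2}u-8L^{10}u\Big).
\]
Integrating over $u$ gives $\gamma\ge\PR[\sigma\le1-L^{-4}]\,(\lambda-C\log M)/2\pi$. Therefore
\[
\PR[\sigma\le1]\le\frac{2\pi\gamma}{\lambda-C\log M}+e^{-M}.
\]
The first term is $O(\lambda^{-1}\log M)$, and $-\log(1-p)\le p(1+2p)$ for $p\le\frac12$.

Multiply over the close pairs and the windows. After increasing $C$, we find that on $G$
\[
-\log P[\mathcal N\,|\,\mbox{skeleton}]\le\Xi:=1+\sum_k\frac{2\pi}{\lambda_k-C\log M}\sum_{i<j}\int_{t_k}^{t_{k+1}}\frac{P[|B^i_s-B^j_s|\le r\,|\,\mbox{skeleton}]}{\pi r^2}\,ds .
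\]
Finally, by Jensen's inequality,
\[
P[\mathcal N]\ge\E_Q\Big[\mathbf 1_G\frac{dP}{dQ}e^{-\Xi}\Big]\ge Q[G]\exp\Big(-\frac1{Q[G]}\E_Q\Big[\mathbf 1_G\Big(\log\frac{dQ}{dP}+\Xi\Big)\Big]\Big).
\]
The negative part of $\log(dQ/dP)$ has $Q$-mean at most $1/e$, and $P$ and $Q$ have the same bridges. The lemma follows. \qed

\subsection{Very large times}\label{slate}
\begin{Proposition}\label{Plate}
There is a constant $C_2$ with the following property. If $\tau_*\ge C_2N^{20}$ and $\p(x;e^{\tau_*})\ge\exp(-\tau_*^{1/5})$, then for all $t\ge e^{\tau_*}$
\[
\log\frac{\p(x;t)}{\p(x;e^{\tau_*})}=-\sum_i\int_{\tau_*}^{\log t}\frac{n_i(\tau)}{2\tau}\,d\tau+O(N^2\tau_*^{-1/4}).
\]
\end{Proposition}

\noindent\textbf{Proof.} Let $G_T(z)=\int_0^Tp_u(z)\,du$. By (\ref{lclt}), $\pi G_T(z)=\log_+(T/|z|^2)+O(1)$ for $z\ne0$, and $\pi G_T(0)=\log T+O(1)$. Decomposing at the first visit to $0$ gives
\[
G_T(z)\le\PR_z[\mbox{hit $0$ by time $T$}]\,G_T(0)\le G_{2T}(z).
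\]
So, uniformly in $z\ne0$ and $T\ge2$,
\begin{equation}\label{hit}
\PR_z[\mbox{hit $0$ by time $T$}]=\frac{\log_+(T/|z|^2)+O(1)}{\log T}.
\end{equation}

Fix $\tau\ge\tau_*$, and put $\omega=\tau^{1/4}$ and $h=\tau^{1/2}$. Call a configuration $y$ \emph{regular} if
\[
\big|\log|y_{ij}|^2-\max\{\tau,\log|x_{ij}|^2\}\big|\le\omega\qquad\mbox{for all }i<j .
\]
By Chebyshev's inequality and $p_s\le C/s$, independent walks from $x$ are regular at time $e^\tau$ except with probability $CN^2e^{-\omega/2}$.

Start walks from a regular $y$. Let $A_{ij}$ be the event that walks $i$ and $j$ meet within time $e^{\tau+h}-e^\tau$. By (\ref{hit}),
\[
\PR_y[A_{ij}]=\int_\tau^{\tau+h}\mathbf 1_{\{|x_{ij}|^2\le e^v\}}\frac{dv}v+O(\tau^{-3/4})\le C\tau^{-1/2}.
\]
We claim that the intersection of two different events $A_{ij}$ has probability at most $C/\tau$. For disjoint pairs this follows from independence. Otherwise, suppose that walks $1$ and $2$ first meet at time $\sigma$, and that walks $1$ and $3$ meet at or after $\sigma$.

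By Doob's inequality, $\PR_y[\sigma\le e^{\tau-2\omega}]\le Ce^{-\omega}$. Walk $3$ is independent of walks $1$ and $2$. So, given a larger value of $\sigma$, the event $|X^3_\sigma-X^1_\sigma|^2\le e^{\tau-3\omega}$ has probability at most $Ce^{-\omega}$. Outside these two events, the strong Markov property and (\ref{hit}) bound the conditional probability of the second meeting by $C\tau^{-1/2}$. This proves the claim.

The Bonferroni inequalities and $N^4/\tau\le N^2\tau^{-3/4}$ now give
\[
\p(x;e^{\tau+h})=\p(x;e^\tau)\exp\Big(-\sum_i\int_\tau^{\tau+h}\frac{n_i(v)}{2v}dv+O(N^2\tau^{-3/4})\Big)+O(N^2e^{-\omega/2}).
\]
If $\p(x;e^\tau)\ge\exp(-\tau^{1/5})$, the additive error can be absorbed into the exponent. The same lower bound then holds at $\tau+h$, because $CN^2\tau^{-1/2}\le(\tau+h)^{1/5}-\tau^{1/5}$ when $C_2$ is large.

Iterate from $\tau_*$. The errors sum to at most $CN^2\int_{\tau_*}^\infty\tau^{-5/4}d\tau$. Intermediate values of $t$ are covered by monotonicity. \qed

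\head{Proof of Theorem \ref{T1} for $\p$.} We prove it for all $t\ge1$. Let $N$ be large. For $\log t\le N^{21}$ use (\ref{upper}) and (\ref{lower}). These also verify the hypothesis of Proposition \ref{Plate} at $\tau_*=N^{21}$. The proposition covers all larger $t$, since by Lemma \ref{LGP}(a)
\[
\sum_i\int_{\tau_*}^\infty\Big|\cE\Big(\frac{n_i(\tau)}\tau\Big)-\frac{n_i(\tau)}{2\tau}\Big|d\tau\le\frac{CN^3}{\tau_*}.
\]
For bounded $N$, add a bounded number of extra walks and send their starting points to infinity, far from one another. At fixed $t$ this changes neither $\p$ nor $\cI$ in the limit. \qed

\head{Proof of Theorem \ref{T2} for $\p$.} By (\ref{hit}), $\p(x;e^\lambda)=1-O(N^2/\lambda)$. Apply Proposition \ref{Plate} with $\tau_*=\lambda$. The sum of integrals there equals $\sum_{i<j}\log_+(\log t/\log|x_{ij}|^2)$. \qed

\head{Proof of Corollary \ref{C4}.} Part (a) follows from Theorem \ref{T2}. For (b), Lemma \ref{LGP}(a) shows that the range $\tau\le N$ contributes $O(N^2)$ to $\cI$. It also shows that replacing $\cE(g)$ by $g/2$ for $\tau\ge N$ changes $\cI$ by $O(N^2)$.

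In case (c), for all sufficiently large $t$,
\[
\cI(x;t)=N(N-1)\Big(\Phi\Big(\frac{\log t}{N-1}\Big)-\Phi(b)+o(1)\Big),
\]
where $o(1)$ is independent of $t$. Let $t\to\infty$ in Theorem \ref{T1}. By Lemma \ref{LGP}(a), the function $ae^{-2\Phi(a)}$ is strictly increasing and bounded. Hence $\kappa$ exists, and $\kappa>be^{-2\Phi(b)}$. \qed

\subsection{Densely packed starting points}\label{sdense}
We prove Theorem \ref{T3} for $\p$. Constants may now depend on $A$. The asymptotics $\Phi(a)\sim\frac43\sqrt a$ at $0$ and $\Phi(a)\sim\frac12\log a$ at $\infty$ follow from Lemma \ref{LGP}(a).

Since $n_i(\tau)=N-1$ for $\tau\ge C\log N$,
\[
\cI(x;t)=N(N-1)\,\Phi\Big(\frac{\log t}{N-1}\Big)+O(N^{3/2}\sqrt{\log N}).
\]
If $\ell\ge N^{0.95}$ the main term is at least $cN^{1.975}$. The result then follows from Theorem \ref{T1} and the concavity of $\Phi$. So we assume that $\ell\le N^{0.95}$, and show that $-\log\p\sim\frac43N^{3/2}\sqrt\ell$. Fix a small $\epsilon>0$, and write times as $s=\sqrt Ne^\lambda$.

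\head{Step 1: upper bound.} Start the clock at $s=\sqrt N$ instead of $0$, and use (\ref{davies}) with
\[
\varphi_s(z)=\begin{cases}|z|^2/2s,&|z|\le\epsilon s,\\ \epsilon|z|-\epsilon^2s/2,&|z|>\epsilon s.\end{cases}
\]
With $v(z)=\min\{|z|/s,\epsilon\}$ we have $-\partial_s\varphi_s=v^2/2$ and $|\nabla\varphi_s|=v$. The second derivatives of $\varphi_s$ are $O(1/s)$. Hence
\[
V_s\ge U-C/s,\qquad\mbox{where }U=\tfrac14(1-\epsilon)v^2 .
\]
Initially $\|f\|\le\exp(CN^{3/2})$, and finally $\|e^{-\varphi_t}\|^N\le(C_\epsilon t)^{N/2}$. The logarithms of both factors are $o(N^{3/2}\sqrt\ell)$. So is the total contribution $CN\ell$ of the term $C/s$.

Let $\lambda$ exceed a large constant depending on $\epsilon$, and put $\zeta=s^{-1}\sqrt{N/\lambda}=e^{-\lambda}\lambda^{-1/2}$. Apply Lemma \ref{Lbox} with
\[
\phi\equiv1,\qquad K=\lceil1/\epsilon\rceil,\qquad b=\big\lfloor(K/4\zeta\lambda)^{1/2}\big\rfloor,\qquad\nu_S=\tfrac12\Gamma\big(\zeta-\min_SU\big)_+ .
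\]
Here $\Gamma\sim b^2\lambda/\pi$ as $\lambda\to\infty$, so $\nu_S\le K/4$ and $1/\Gamma\le C\epsilon\zeta$. The region $\{U<\zeta\}$ is a disc of radius about $2s\sqrt\zeta$, which is much larger than $b$. Therefore
\[
\frac1\Gamma\sum_S\nu_S^2\le(1+C\epsilon)\frac\lambda{4\pi}\int_{\R^2}\Big(\zeta-\frac{|z|^2}{4s^2}\Big)_+^2dz=(1+C\epsilon)\frac{N\zeta}3 .
\]
Since $U(z)+2\nu_{S(z)}/\Gamma\ge\zeta$ for all $z$, the lemma gives
\[
\cD(f)+\sum_yf(y)^2\sum_iU(y_i)\ge\big(\tfrac23-C\epsilon\big)N\zeta\,\|f\|^2 .
\]
For the remaining bounded range of $\lambda$ we use only $U\ge0$. As $N\zeta\,ds=N^{3/2}\lambda^{-1/2}d\lambda$, integration gives
\[
-\log\p(x;t)\ge\big(\tfrac43-C\epsilon-o(1)\big)N^{3/2}\sqrt\ell .
\]

\head{Step 2: an expanding array.} For the lower bound we keep the walks near an array of points $R(s)z_i$. Put
\[
R(s)=2\sqrt s\,(N/\lambda)^{1/4},\qquad\varrho(z)=\tfrac2\pi(1-|z|^2)_+,\qquad K=\ell^{1.04},\qquad\beta=\sqrt{K/N}\to0 .
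\]
Tile the plane by squares $S$ of side $\beta$. In the middle of each tile that meets the unit disc, place an $m_S\times m_S$ square grid of mesh $(1-2\epsilon)\beta/m_S$, where
\[
m_S=\Big\lceil\big(K(\epsilon+\sup\nolimits_S\varrho)\big)^{1/2}\Big\rceil .
\]
This gives at least $N$ points. Keep $N$ of them, $z_1,\ldots,z_N$. They are at least $c_1/\sqrt N$ apart, for an absolute $c_1>0$, and at least $\epsilon\beta$ from the edges of the tiles. Since $\int|z|^2\varrho=\frac13$ and $\int\varrho^2=\frac4{3\pi}$,
\begin{equation}\label{array}
\sum_i|z_i|^2\le\big(\tfrac13+C\epsilon\big)N,\qquad\sum_Sm_S^4\beta^{-2}\le\big(\tfrac4{3\pi}+C\epsilon\big)N^2 .
\end{equation}
Let $d=d(s)=c_1R(s)/\sqrt N$, so that $d^2=4c_1^2e^\lambda\lambda^{-1/2}$. We say that the walks are \emph{in position for $s$} if, after relabelling, walk $i$ is within $d/10$ of $R(s)z_i$ for every $i$.

We first bring the walks into position for $\lambda=\ell^{1/3}$. A \emph{round} is a unit time interval in which some prescribed particles jump once, to distinct sites that were vacant at its start, and the others do not move. A round has probability at least $(4e)^{-N}$. The reverse of a round is again a round.

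Any two $N$-point subsets of a lattice square of side $n$ are connected by $O(n)$ rounds. Indeed, suppose that in each round every particle with a vacant left neighbour in the square moves left. This packs all rows within $2n$ rounds. By reversal, we can rearrange all rows arbitrarily in $4n$ rounds. List the particles row by row, and send the $j$th to column $j$ modulo $n$. Packing the columns then gives a configuration that depends only on $N$ and $n$.

We use this with $n=O(\sqrt N)$ to reach the lattice points nearest to $d_0v_i$, where $v_i=\sqrt Nz_i/c_1$. Then we apply Lemma \ref{Ltube} with $w_i=0$ and $D=d$. The walks get into position without collision, with probability at least $\exp(-CN^{3/2}\ell^{1/3})$.

\head{Step 3: following the array.} Let $\ell^{1/3}\le\lambda\le\ell+1$, and put
\[
T=d^2\lambda^{1.02},\qquad J=\sqrt{N/\lambda}\;T/s=4c_1^2\lambda^{0.02}.
\]
Note that $T/s\le C\lambda^{0.52}N^{-1/2}\to0$. We claim that walks in position for $s$ are in position for $s+T$ after time $T$, with no collision, with probability at least
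\begin{equation}\label{follow}
\exp\big(-(\tfrac23+C\epsilon)NJ\big).
\end{equation}
Iterate this until the steps have lasted a total time of at least $t$. The sum of the quantities $NJ$ is at most $(1+o(1))\int_0^{\ell+1}N^{3/2}\lambda^{-1/2}d\lambda$. Letting $\epsilon\to0$ then completes the proof of the theorem for $\p$.

To prove (\ref{follow}), let $R_u$, for $0\le u\le T$, interpolate linearly between $R(s)$ and $R(s+T)$. We require the walks of tile $S$ to stay in the interior of $R_uS$. Different tiles can then be treated independently.

Fix a tile, which holds $O(K)$ walks. Couple them to Brownian motions by (\ref{KMT}) with $r=K^4$, and note that $r\ll d$. The event constructed below has probability at least $e^{-CK^2}$. We may therefore ignore events of probability $e^{-cK^4}$, such as the failure of the coupling.

We have $(R_T-R_0)^2/T\le(1+o(1))J$. So Brownian motion $i$ ends within $d/20$ of $R_Tz_i$ with probability at least
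\begin{equation}\label{endcost}
\exp\big(-(1+o(1))J|z_i|^2-C\log\lambda\big).
\end{equation}
Condition on such end points, and let $P$ be the law of the resulting bridges. Put $T'=d^2K^{-4}$. During the first and last $T'$ units of time, the bridges stay within $d/10$ of their end points, except with probability $e^{-cK^4}$.

On $[T',T-T']$ apply Lemma \ref{Lenc} with $Q=P$, $M=K^6$, and equal windows whose length is a small multiple of $M^{-10}T'$. There are at most $M^{11}$ windows. The densities are at most $C/T'$ and the increments are Gaussian, so (i) and (ii) hold. Also $\lambda_k=\lambda+O(\log\ell)$, which gives (iii).

Let $G'$ be the event that the skeleton of each bridge stays within $\epsilon\beta R_0/2$ of $R_uz_i$. Since $(\beta R_0)^2/T\ge c\ell^{0.02}$, the probability that $G'$ fails is at most $M^{-2}$. On the event $\mathcal N$ of the lemma, the coupled walks stay in the moving tile and do not collide.

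The difference $B^i_u-B^j_u$ is Gaussian, with variance $u(T-u)/T$ per coordinate and mean within $d/5$ of $R_u(z_i-z_j)$. Hence $\sum_{j\ne i}q_{ij}(u)\le Cd^{-2}$ for all $u$. If $u$ is at least $d^2\sqrt\lambda$ from both ends of $[0,T]$, the Gaussian is much wider than the mesh of the grid. Comparison with an integral then gives
\[
\sum_{j\ne i}q_{ij}(u)\le(1+C\epsilon)\frac{m_S^2}{\beta^2R_0^2}.
\]
The other times form a vanishing fraction of $[0,T]$. Summing the bound of Lemma \ref{Lenc} over the tiles and using (\ref{array}), we get a total cost of at most
\[
(1+C\epsilon)\frac{\pi T}{\lambda R_0^2}\cdot\frac{4N^2}{3\pi}+o(NJ)=\big(\tfrac13+C\epsilon\big)NJ .
\]
By (\ref{array}), the factors (\ref{endcost}) cost a further $(\frac13+C\epsilon)NJ$. This proves (\ref{follow}). \qed

\subsection{Correlations for the infinite particle system}\label{scor}
Let $\xi_t$ be the occupied set, and write $L=\log t$ and $\p(s)=\p(x;s)$. We use the negative correlation inequality $\rho_n(y;t)\le\rho_1^n(t)$ for distinct sites \cite{vdBK}. The next result holds uniformly in $x$.

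\begin{Proposition}\label{Pcor}
There is a constant $C_3$ such that:
\begin{itemize}
\item[(a)] if $t\ge2$ and $L\le C_3N^{20}$, then $e^{-CN\log N}\p(t)\le\rr(x;t)\le C^N\p(t/2)$;
\item[(b)] if $L\ge C_3N^{20}$, then $\rr(x;t)=(1+O(N^2L^{-1/4}))\,\p(t)$.
\end{itemize}
\end{Proposition}

Since $\cI(x;t)-\cI(x;t/2)\le CN^{3/2}$, this transfers Theorems \ref{T1}, \ref{T2} and \ref{T3} from $\p$ to $\rr$.

\head{Proof.} Let $\psi_s(x,y)$ be the probability that independent walks go from $x$ to $y$ in time $s$ without collision. It is symmetric in $x$ and $y$. For $0<s<t$ put $\bar\rho=\rho_1(t-s)$. Let $\Omega_y$ be the event that the distinct sites $y_1,\ldots,y_N$ are occupied at time $t-s$, and that for each $i$ the particle at $y_i$ is at $x_i$ at time $t$. As in \cite{LTZ},
\begin{equation}\label{first}
\rho_N(x;t)\le\sum_y\PR[\Omega_y]=\sum_y\rho_N(y;t-s)\psi_s(x,y)\le\bar\rho^N\p(s).
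\end{equation}

\head{Step 1: part (a).} The upper bound is (\ref{first}) with $s=t/2$, together with (\ref{density}). For the lower bound, all sites are occupied initially, so $\rho_N(x;t)\ge\psi_t(x,y)$ for every $y$. Theorem \ref{T1} for $\p$ gives $\p(t)\ge\exp(-CN^2\log N)$. By (\ref{tail}), at least half of $\sum_y\psi_t(x,y)$ therefore comes from those $y$ with $\max_i|y_i-x_i|\le CN^4\sqrt t$. There are at most $(CN^8t)^N$ of these, and $\rho_1(t)\le CL/t$.

\head{Step 2: the first moment in part (b).} Take $s=tL^{-1/4}$ and $s'=s/L$. Theorem \ref{T1} for $\p$ gives $\p(t)\ge\exp(-CN^2\log L)$. So Proposition \ref{Plate} applies with $\tau_*=\log s'$. Together with (\ref{density}) it gives
\begin{equation}\label{slow}
\p(s')=(1+O(N^2L^{-1/4}))\,\p(t),\qquad\bar\rho=(1+O(L^{-1/4}))\,\rho_1(t).
\end{equation}
The upper bound in (b) now follows from (\ref{first}).

For arbitrary $z_1,\ldots,z_N$, let $Z_i=\sum_{w\in\xi_{t-s}}p_{s-s'}(w-z_i)$. Its mean is $\bar\rho$, and by negative correlation its variance is at most $C\bar\rho/s$. Since $\bar\rho s\asymp L^{3/4}$, Chebyshev's inequality shows that all the $Z_i$ exceed $(1-L^{-1/4})\bar\rho$, except with probability $CNL^{-1/4}$. Choosing distinct occupied sites one at a time, we get
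\[
\sum_{y\ \mathrm{distinct}}\rho_N(y;t-s)\prod_ip_{s-s'}(y_i-z_i)\ge\E\prod_i\big(Z_i-CN/s\big)_+\ge(1-CNL^{-1/4})\bar\rho^N .
\]
Multiply by $\psi_{s'}(x,z)$ and sum over $z$. Paths that first collide during $(s',s]$ contribute at most $\bar\rho^N(\p(s')-\p(s))$. By (\ref{slow}),
\begin{equation}\label{firstlow}
\sum_y\PR[\Omega_y]\ge(1-CN^2L^{-1/4})\,\bar\rho^N\p(t).
\end{equation}

\head{Step 3: uniqueness of the ancestors.} Let $\Omega_y'\subset\Omega_y$ be the event that, in addition, no other particle of $\xi_{t-s}$ ends in $\{x_1,\ldots,x_N\}$. The events $\Omega'_y$ are disjoint.

For a path $\gamma$ on a time interval, start an independent walk from each site of $\Z^2$, and let $\mathrm{Cap}(\gamma)$ be the expected number of these walks that meet $\gamma$. This is the expected size of the range of $\gamma-X$, for a single walk $X$. It is invariant under time reversal, and subadditive over time intervals. Summing over the position of one extra particle, and using $\rho_{N+1}\le\bar\rho^{N+1}$ and time reversal, we obtain
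\begin{equation}\label{extra}
\sum_y\PR[\Omega_y\setminus\Omega_y']\le\bar\rho^{N+1}\sum_i\E_x\big[\mathrm{Cap}(X^i|_{[0,s]});\ \mbox{no collision by time }s'\big].
\end{equation}

The part of the path on $[0,s']$ has capacity at most $1+s'$ plus its number of jumps. That number exceeds $2s'$ with probability at most $e^{-cs'}$, which is negligible against $\p(t)$. Given the past at time $s'$, the rest of the path has expected capacity at most the mean range of a rate two walk in time $s$. This is at most $\sum_zG_{4s}(z)/G_{2s}(0)\le Cs/L$.

The right side of (\ref{extra}) is therefore at most
\[
CN\bar\rho^{N+1}\,\frac sL\,\p(s')\le CNL^{-1/4}\,\bar\rho^N\p(t).
\]
Since $\rho_N(x;t)\ge\sum_y\PR[\Omega'_y]$, subtracting this from (\ref{firstlow}) completes the proof. \qed

\end{document}
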